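# Krupka's theorem on null Lagrangians from a single substitution rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krupka proved that a first-order Lagrangian on a fibered manifold $Y\to X$ has zero Euler form if and only if it is the horizontal part of a closed form on $Y$, and that this form is unique. We give a self-contained proof of about one page. It rests on one rule: differentiating with respect to a jet coordinate replaces one argument of a form by a vertical basis vector. The rule yields the existence, uniqueness and closedness of the form. No minors, coordinate expansions of forms, integrals or homotopy operators are needed.

## 1. The theorem

All manifolds and maps are $C^\infty$. Let $\pi:Y\to X$ be a surjective submersion, with $\dim X=n$ and $\dim Y=n+m$. A fibered chart $(x^i,y^\mu)$ induces jet coordinates $z^\mu_i$ and $z^\mu_{ij}=z^\mu_{ji}$, which take arbitrary real values. Repeated indices are summed. Put

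$$
e_i=\frac{\partial}{\partial x^i},\qquad
f_\mu=\frac{\partial}{\partial y^\mu},\qquad
v_i=e_i+z^\mu_i f_\mu,\qquad
\partial^i_\mu=\frac{\partial}{\partial z^\mu_i}.
$$

We use $e_i,f_\mu,v_i$ both as tangent vectors and as derivations.

A *Lagrangian* is an $n$-form $\lambda$ on $J^1Y$ that is horizontal over $X$. In a chart,

$$
\lambda=L(x,y,z)\,dx^1\wedge\dots\wedge dx^n .
$$

Its *Euler form* $E(\lambda)$ is zero precisely when, in every fibered chart, the Euler–Lagrange expressions

$$
E_\mu(L)=f_\mu L-D_i(\partial^i_\mu L),
\qquad D_i=v_i+z^\nu_{ij}\partial^j_\nu, \tag{1}
$$

vanish identically. Such a Lagrangian is called *null*.

The *horizontal part* of an $n$-form $\rho$ on $Y$ is the Lagrangian $h(\rho)$ characterized by $(j^1\gamma)^*h(\rho)=\gamma^*\rho$ for all local sections $\gamma$. A section with 1-jet $(x,y,z)$ pushes $\partial/\partial x^i$ forward to $v_i$. So, in a chart, $h(\rho)=\lambda$ means

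$$
L=\rho(v_1,\dots,v_n). \tag{2}
$$

The following description of the kernel of the Euler mapping is the main theorem of [1] (Section 5).

**Theorem (Krupka).** *A Lagrangian $\lambda$ satisfies $E(\lambda)=0$ if and only if there is an $n$-form $\rho$ on $Y$ with $h(\rho)=\lambda$ and $d\rho=0$. This form is unique.*

The statement is global, holds for all $n$ and $m$, and makes no assumption on the topology of $Y$ or its fibers.

## 2. Earlier proofs, and what is new

There are three main routes to the theorem.

**Comparison of coefficients.** Krupka [1, 2] splits $E(\lambda)=0$ into the conditions (A) and (B) below. He states the general solution of (A) as a multi-index polynomial and substitutes it into (B). He then compares the resulting system [1, (5.14)] with a full coordinate expansion of $d\rho$ [1, (5.2)], obtained by a "direct but tedious calculation".

**Lepage equivalents.** Krupka [3] and Betounes [4] attach to each Lagrangian a form on $J^1Y$ that is closed exactly when the Lagrangian is null. In that case the form descends to $Y$. Crampin and Saunders [5] derive this result by passing to homogeneous Lagrangians on a frame bundle. Saunders [6] obtains it by a short diagram chase in the variational bicomplex, taking as input a homotopy operator for the horizontal differential.

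**Minors.** A null Lagrangian depending only on $z$ is an affine combination of the minors of $z$. See Ericksen [7], Edelen [8], and Ball, Currie and Olver [9]. Olver and Sivaloganathan [10] construct the general null Lagrangian from these by introducing potentials. Grigore and Popp [11] give another proof of the general local description.

The shortest complete proof I can assemble from known arguments has five steps:

1. Deduce from (A) that the higher $z$-derivatives of $L$ are skew-symmetric.
2. Expand $L$ in $z$ and collect the terms into minors.
3. Convert the minors, with the appropriate signs, into an $n$-form $\rho$.
4. Prove that $h$ is injective.
5. Relate $E(h(\rho))$ to $d\rho$ by computing the first variation in two ways, using Cartan's formula, Stokes' theorem and the fundamental lemma of the calculus of variations.

**What is new** is the proof below, which keeps only step 1. Steps 2–4 are replaced by one observation: the derivatives that determine a solution of (A) are exactly the freely prescribable components of an $n$-form. This gives existence and uniqueness together, without ever writing out $L$ or $\rho$. Step 5 is replaced by one line: condition (B) is, term by term, the defining formula for $d\rho$ on constant vector fields. Both replacements come from the same rule (R).

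The only facts used without proof are these:

- Partial derivatives commute.
- A function on a vector space whose derivatives of some order all vanish is a polynomial.
- An alternating form is specified by its components.
- The exterior derivative is given on constant vector fields by the usual alternating sum.

Several ingredients are known. The splitting into (A) and (B), and step 1, are classical. Placing vertical directions in the slots of the omitted base directions is Krupka's indexing convention. Identity (4) below is a special case of [1, (5.6)], which is proved there by a long computation. The affine part of our lemma is standard in multisymplectic geometry; see [12, Lemma 3]. No result from these sources is assumed.

## 3. The proof

Work in a fibered chart. The $z^\nu_{ij}$ in (1) are arbitrary apart from their symmetry in $i,j$. Hence all $E_\mu(L)$ vanish if and only if, for all values of the free indices,

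$$
\partial^i_\mu\partial^j_\nu L=-\,\partial^j_\mu\partial^i_\nu L \tag{A}
$$

and

$$
f_\mu L-v_i(\partial^i_\mu L)=0. \tag{B}
$$

We show that (A) says that $L$ comes from a form, and that (B) says that this form is closed.

Let $\alpha$ be an alternating $n$-linear form on the vector space with basis $e_1,\dots,e_n,f_1,\dots,f_m$, and put $L_\alpha(z)=\alpha(v_1,\dots,v_n)$. The variable $z^\mu_i$ occurs only in $v_i$, so we have the **substitution rule**

$$
\partial^i_\mu L_\alpha=\alpha(v_1,\dots,v_{i-1},f_\mu,v_{i+1},\dots,v_n). \tag{R}
$$

The rule can be iterated in different slots. A second differentiation in the same slot gives zero.

**Lemma.** *A smooth function $g(z)$ satisfies* (A) *if and only if $g=L_\alpha$ for some $\alpha$. This $\alpha$ is unique, and its components are, up to sign, derivatives of $g$ at $0$.*

*Proof.* By (R), every $L_\alpha$ satisfies (A). For $i=j$ both sides vanish, and for $i\ne j$ exchanging $i$ and $j$ exchanges two arguments of $\alpha$.

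Now let $g$ be any solution of (A). Call the numbers

$$
\partial^{i_1}_{\mu_1}\cdots\partial^{i_k}_{\mu_k}g\,(0),
\qquad k\ge0,\quad i_1<\dots<i_k,\quad \mu_1<\dots<\mu_k, \tag{3}
$$

the *data* of $g$. We claim that they determine $g$. Since partial derivatives commute, (A) shows that any derivative $\partial^{i_1}_{\mu_1}\cdots\partial^{i_k}_{\mu_k}g$ changes sign when two upper indices are exchanged. The same holds for two lower indices, because exchanging both pairs changes nothing. So the derivative vanishes if either row has a repeated index, and otherwise both rows can be sorted at the cost of a sign. In particular it vanishes for $k>n$. Thus $g$ is a polynomial, and the data determine all its derivatives at $0$.

By (R), the data of $L_\alpha$ are the values of $\alpha$ on the tuples obtained from $(e_1,\dots,e_n)$ by replacing $e_{i_1},\dots,e_{i_k}$ with $f_{\mu_1},\dots,f_{\mu_k}$. These tuples list every $n$-element subset of the basis exactly once. The values of $\alpha$ on them can therefore be prescribed freely, and they determine $\alpha$. So there is exactly one $\alpha$ for which $L_\alpha$ has the same data as $g$, that is, for which $L_\alpha=g$. ∎

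*Proof of the theorem.* Apply the lemma to $L(x,y,\cdot)$ at each point of the chart. It shows that (A) holds if and only if (2) holds for some $n$-form $\rho$ on the chart, and that $\rho$ is unique. The form is smooth, because its components are, up to sign, $z$-derivatives of $L$ at $z=0$.

Suppose that (2) holds. For constant vector fields $w_0,\dots,w_n$, the exterior derivative is given by

$$
d\rho(w_0,\dots,w_n)=\sum_{i=0}^n(-1)^i\,w_i\bigl(\rho(w_0,\dots,\widehat{w_i},\dots,w_n)\bigr).
$$

For fixed $z$, the fields $f_\mu,v_1,\dots,v_n$ are constant. Moving $f_\mu$ from the first slot of $\rho$ to the $i$-th contributes the sign $(-1)^{i-1}$, so (R) gives

$$
d\rho(f_\mu,v_1,\dots,v_n)=f_\mu L-v_i(\partial^i_\mu L). \tag{4}
$$

Thus (B) says that, at every point and for every $\mu$, the $n$-form $\alpha=d\rho(f_\mu,\cdot,\dots,\cdot)$ has $L_\alpha=0$. By the uniqueness in the lemma, this means $\alpha=0$. Any $n+1$ distinct basis vectors include some $f_\mu$. Hence (B) is equivalent to $d\rho=0$.

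This proves the theorem on every fibered chart, and with it the global "if" and uniqueness statements. For global existence, let $E(\lambda)=0$. The equation $h(\rho)=\lambda$ does not depend on coordinates, so by uniqueness the local forms agree on overlaps. They define a closed $n$-form $\rho$ on $Y$ with $h(\rho)=\lambda$. ∎

## 4. The accompanying results

The proof of the theorem is complete. For comparison with [1, 2], we show that the results accompanying it there also follow in a few lines.

**Local formula for null Lagrangians** (compare [1, (5.16)]). By the Poincaré lemma, an $n$-form on $Y$ is closed if and only if it is locally a finite sum of forms $dg_1\wedge\dots\wedge dg_n$, with functions $g_j(x,y)$. By the theorem and (2), $L$ is therefore null if and only if it is locally a finite sum of Jacobians

$$
\det\bigl(D_i g_j\bigr)_{i,j=1}^n .
$$

**Uniqueness among forms on $J^1Y$.** In [2], the form $\rho$ may be any $n$-form on $J^1Y$ that is horizontal over $Y$. Such a form contains no $dz^\mu_i$, but its coefficients may depend on $z$. If it is closed, the terms of $d\rho$ containing $dz^\mu_i$ vanish, so the coefficients do not depend on $z$. It is then the pull-back of a form on $Y$. Hence uniqueness holds in this larger class too.

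**The general formula [1, (5.6)].** Let $\rho$ be any $n$-form on $J^1Y$ that is horizontal over $Y$. Put

$$
G=\rho(v_1,\dots,v_n),\qquad A^i_\mu=(\partial^i_\mu\rho)(v_1,\dots,v_n),
$$

where $\partial^i_\mu$ acts on the coefficients of $\rho$. By the product rule, (R) becomes

$$
\partial^i_\mu G-A^i_\mu=\rho(v_1,\dots,v_{i-1},f_\mu,v_{i+1},\dots,v_n).
$$

For a local section $y=u(x)$, consider the vector fields

$$
V_i=e_i+\frac{\partial u^\nu}{\partial x^i}\,f_\nu+\frac{\partial^2u^\nu}{\partial x^i\partial x^j}\,\partial^j_\nu .
$$

They commute with each other and with all $f_\mu$ and $\partial^k_\mu$. They are tangent to the image of $j^1u$, where they act as $D_i$. The formula for $d\rho$ used in Section 3 holds for any commuting fields. Along $j^1u$ it gives

$$
d\rho(f_\mu,V_1,\dots,V_n)=E_\mu(G)+D_iA^i_\mu,
\qquad
d\rho(\partial^k_\mu,V_1,\dots,V_n)=A^k_\mu .
$$

The left sides are the coefficients of Krupka's form $\tilde h(d\rho)$, so this is [1, (5.6)]. It contains his criterion [1, (5.8)]: $\rho$ is Lepagian, meaning that $\tilde h(d\rho)$ is horizontal over $Y$, exactly when all $A^k_\mu$ vanish.
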